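\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\AR}{\mathcal{AR}}

\title[Average rank of quadratic twists]{Average rank of quadratic twists and the spacing of fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le Boudec has shown that the quadratic twists of an elliptic curve over $\Q$, ordered by the least canonical height of a non-torsion rational point, have average analytic rank greater than $1$. We give a short proof in which the squarefree sieve and the determinant method are both replaced by the trivial lower bound for the distance between two fractions.
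\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix integers $A$ and $B$ with $4A^3+27B^2 \neq 0$, and put $f(x)=x^3+Ax+B$. To each squarefree integer $d$, positive or negative, corresponds the quadratic twist
\[
E_d : dy^2=f(x)
\]
of the elliptic curve $E=E_1$. All implied constants are allowed to depend on $A$ and $B$.

Write $\rank E_d(\Q)$ for the Mordell--Weil rank, $\rank_{\an}E_d(\Q)$ for the order of vanishing of $L(E_d,s)$ at $s=1$, and $\omega(E_d)=(-1)^{\rank_{\an}E_d(\Q)}$ for the root number. The Parity Conjecture is the assertion that the two ranks agree modulo $2$.

Goldfeld \cite{Go} predicted that the average rank is $1/2$ when the twists are ordered by $|d|$, so that almost all twists of positive rank should have rank $1$. Le Boudec \cite{LB} found that an ordering by heights of points behaves differently. Let $\hat h_{E_d}$ be the canonical height on $E_d$, and let $\cH(Y)$ be the set of squarefree $d$ for which $E_d(\Q)$ contains a non-torsion point $P$ with $\hat h_{E_d}(P)\leq \log Y$. This set turns out to be finite, and non-empty for large $Y$. The averages in question are
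\[
\AR_{\an}(Y)=\frac1{\#\cH(Y)}\sum_{d\in\cH(Y)}\rank_{\an}E_d(\Q)
\]
and
\[
\AR(Y)=\frac1{\#\cH(Y)}\sum_{d\in\cH(Y)}\rank E_d(\Q).
\]
Our aim is a simpler proof of the two theorems of \cite{LB}.

\begin{theorem}[Le Boudec]\label{T1}
For every $E$ as above,
\[
\liminf_{Y\to\infty}\AR_{\an}(Y)>1.
\]
\end{theorem}

As in \cite{LB}, this comes from the more precise fact that each root number occurs a positive proportion of the time: for $\nu\in\{-1,1\}$,
\begin{equation}\label{signs}
\liminf_{Y\to\infty}\frac{\#\{d\in\cH(Y) : \omega(E_d)=\nu\}}{\#\cH(Y)}>0.
\end{equation}
The same fact gives the algebraic counterpart of Theorem \ref{T1}.

\begin{theorem}[Le Boudec]\label{T2}
If the Parity Conjecture holds for the quadratic twists of $E$, then
\[
\liminf_{Y\to\infty}\AR(Y)>1.
\]
\end{theorem}

The difficulty in \eqref{signs} is to show that the values of the form $u(v^3+Au^2v+Bu^3)$, with $u$ and $v$ of size $Z$ and subject to sign and congruence conditions, give $\gg Z^2$ \emph{distinct} twists. Le Boudec produces squarefree values with the sieve of Gouv\^ea and Mazur \cite{GM}. He then controls repetitions with Heath-Brown's bound \cite[Theorem 10]{HB} for rational points off the lines of a smooth surface, which rests on the determinant method. Petit \cite{Pe} follows the same plan for a related family. Another route is provided by the earlier work of Stewart and Top \cite{ST}, who count distinct squarefree values of binary forms. They combine the sieve of Greaves \cite{Gr} with the method of Erd\H{o}s and Mahler \cite{EM}, in which repetitions are controlled by a theorem of Thue--Siegel type.

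The proof below uses no sieve, no count of points on surfaces and no theorem on Thue equations. It relies on two observations. First, only repetitions with $u,v\ll Z$ matter. If $d$ has a divisor $g\geq Z^2$ with boundedly many prime factors, then the congruence modulo $g$ already leaves only $O(1)$ such fractions $v/u$. Second, the values need not be squarefree. A single average shows that small primes and square factors together account for little of a typical value, and what remains is the required $g$. Both steps are applications of one spacing estimate, Lemma \ref{spacing}.

Several ingredients are borrowed. The family of twists and the way of fixing the root number come from \cite{GM}; see also \cite{Na} for a version with squarefree parts. The reduction of the theorems to a counting problem is that of \cite{LB}. Lemma \ref{spacing} is a form of the familiar count of primitive points in congruence lattices, used for instance in \cite{Gr}. The idea of averaging the contribution of small primes, in order to find a large divisor with few prime factors, is due to Erd\H{o}s and Mahler, and \cite{EM,ST} are the closest antecedents of our argument.

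\section{Preliminaries}

Apart from Hensel's lemma and the elementary estimates of Chebyshev and Mertens,
\begin{equation}\label{cheb}
\sum_{n\leq z}\Lambda(n)\ll z,
\qquad
\sum_{p\leq z}\frac{\log p}{p}=\log z+O(1)
\qquad (z\geq1),
\end{equation}
we quote only three standard facts on elliptic curves. All three also underlie the proof in \cite{LB}. Let $h$ be the absolute logarithmic Weil height, so that $h(v/u)=\log\max\{|u|,|v|\}$ for coprime integers $u,v$. The canonical height is normalized by $\hat h_{E_d}(P)=\frac12\lim_{n\to\infty} 4^{-n}h(x(2^nP))$, and it vanishes at torsion points. Let $N$ be the conductor of $E$.

\begin{enumerate}
\item[(a)] There is a constant $c$, independent of $d$, such that
\[
\bigl|\hat h_{E_d}(P)-\tfrac12h(x)\bigr|\leq c
\quad\text{for all } P=(x,y)\in E_d(\Q).
\]
This is the usual comparison of heights on $E(\overline{\Q})$ \cite[Theorem VIII.9.3]{Si}, applied through the isomorphism $(x,y)\mapsto(x,y\sqrt d)$ from $E_d$ to $E$.

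\item[(b)] If $d\equiv1\pmod 4$ is squarefree and coprime to $N$, then $\omega(E_d)=\chi_d(-N)\,\omega(E)$, where $\chi_d$ is the Kronecker symbol $(d/\cdot)$. This follows from modularity \cite{BCDT} and the functional equation of a twisted cusp form \cite[Theorem 3.66]{Sh}.

\item[(c)] If $\rank E_d(\Q)\geq1$, then $\rank_{\an}E_d(\Q)\geq1$. This is Kolyvagin's theorem \cite{Ko}, taken together with \cite{GZ,BFH,MM,BCDT}.
\end{enumerate}

The upper bound that we need for $\#\cH(Y)$ is \cite[Lemma 1]{LB}. It can be read off from (a).

\begin{lemma}\label{upper}
For $Y\geq1$, the set $\cH(Y)$ has $O(Y^4)$ elements.
\end{lemma}

\begin{proof}
Given $d\in\cH(Y)$, choose a non-torsion point $(x,y)\in E_d(\Q)$ of canonical height at most $\log Y$. Then $h(x)\leq2\log Y+2c$, which leaves $O(Y^4)$ possibilities for $x$. Since $y\neq0$, the equation $dy^2=f(x)$ determines the squarefree integer $d$ from $x$.
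\end{proof}

We now set up the family of twists. Put $M=16|4A^3+27B^2|$, and then replace $(A,B)$ by $(M^4A,M^6B)$. The change of variables $(x,y)\mapsto(M^2x,M^3y)$ shows that this affects neither the twists nor their canonical heights. We may therefore assume that $M$ is a multiple of $8$ which divides $A$ and $B$, and that every prime factor of $N(4A^3+27B^2)$ divides $M$.

Fix $\sigma\in\{-1,1\}$, and choose $K\geq2$ so that $\sigma f(x)\geq1$ whenever $\sigma x\geq K/2$. For large $Z$, let $\cF$ be the set of fractions $x=v/u$ with $\gcd(u,v)=1$ and
\begin{equation}\label{box}
Z<u\leq2Z,\qquad KZ<\sigma v\leq(K+1)Z,\qquad u\equiv v\equiv1\pmod M.
\end{equation}
There are $Z^2/M^2+O(Z)$ integer pairs satisfying \eqref{box}. A common divisor $e\geq2$ of such a pair is at most $2Z$ and is coprime to $M$, so it occurs for at most $(Z/(eM)+1)^2$ pairs. Hence
\begin{equation}\label{size}
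\#\cF\geq\Bigl(1-\sum_{e\geq2}\frac1{e^2}\Bigr)\frac{Z^2}{M^2}+O(Z\log Z)\gg Z^2.
\end{equation}
For $x=v/u\in\cF$, write
\[
Q(x)=u^4f(x)=u(v^3+Au^2v+Bu^3)=d(x)s(x)^2,
\]
where $d(x)$ is squarefree and $s(x)$ is a positive integer. Since $K/2\leq\sigma x\leq K+1$, and since $M$ divides $A$ and $B$, we have
\begin{equation}\label{Q}
Z^4\leq\sigma Q(x)\ll Z^4,
\qquad
Q(x)\equiv1\pmod M.
\end{equation}

\begin{lemma}\label{spacing}
If the integer $m\geq1$ has $k$ distinct prime factors, then
\[
\#\{x\in\cF : m\mid Q(x)\}\leq4^k\Bigl(1+\frac{4KZ^2}{m}\Bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{Q}, we may suppose that $m$ is coprime to $M$. Let $x=v/u$ be one of the fractions counted, and let $p^a$ be a prime power exactly dividing $m$. If $p\mid u$, then $p\nmid v^3+Au^2v+Bu^3$, so $p^a\mid u$. Otherwise $v\equiv ru\pmod{p^a}$ for a root $r$ of $f$ modulo $p^a$. As $p\nmid4A^3+27B^2$, Hensel's lemma shows that there are at most three such roots. This makes at most four cases, and two fractions $v/u$ and $v'/u'$ falling under the same case satisfy $p^a\mid vu'-v'u$.

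The fractions counted thus split into at most $4^k$ classes, within each of which $m\mid vu'-v'u$. Distinct members of a class satisfy
\[
\Bigl|\frac vu-\frac{v'}{u'}\Bigr|\geq\frac m{uu'}\geq\frac m{4Z^2}.
\]
Since $\cF$ lies in an interval of length $K$, a class has at most $1+4KZ^2/m$ members.
\end{proof}

\begin{lemma}\label{distinct}
For large $Z$, the function $d(x)$ takes $\gg Z^2$ distinct values on $\cF$.
\end{lemma}

\begin{proof}
Let $0<\delta<1$, and let $g(x)$ be the product of the primes $p>Z^\delta$ dividing $d(x)$. Since $n\mid s(x)$ if and only if $n^2\mid Q(x)$, we have
\[
0\leq\log\frac{|Q(x)|}{g(x)}\leq\sum_{\substack{p\leq Z^\delta\\ p\mid Q(x)}}\log p+2\sum_{n^2\mid Q(x)}\Lambda(n).
\]
Only prime powers $n\ll Z^2$ contribute to the last sum. We average over $x\in\cF$, using \eqref{size} and the case $k=1$ of Lemma \ref{spacing}, and find that
\[
\frac1{\#\cF}\sum_{x\in\cF}\log\frac{|Q(x)|}{g(x)}
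\ll\sum_{p\leq Z^\delta}\frac{\log p}{p}+\sum_{n\ll Z^2}\Lambda(n)\Bigl(\frac1{Z^2}+\frac1{n^2}\Bigr)
\ll\delta\log Z+1
\]
by \eqref{cheb}. The implied constants do not depend on $\delta$. We can therefore fix $\delta$, independently of $Z$, so that this average is at most $\log Z$ for all large $Z$. At least half of the $x\in\cF$ then satisfy $|Q(x)|/g(x)\leq Z^2$, and hence $g(x)\geq Z^2$ by \eqref{Q}.

Take such an $x$. For large $Z$ we have $g(x)\leq|Q(x)|\leq Z^5$, so $g(x)$ has at most $5/\delta$ prime factors. Every $x'\in\cF$ with $d(x')=d(x)$ satisfies $g(x)\mid Q(x')$. By Lemma \ref{spacing} with $m=g(x)$, there are at most $4^{5/\delta}(1+4K)$ such $x'$. The number of distinct values is thus at least
\[
\frac{\#\cF}{2\cdot4^{5/\delta}(1+4K)}\gg Z^2.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

Let $\nu\in\{-1,1\}$ and let $Y$ be large. We use the set $\cF$ with
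\[
\sigma=\nu\,\omega(E),\qquad Z=\frac{Y^2}{(K+1)\exp(2c)}.
\]
Take $x=v/u\in\cF$ and write $d=d(x)$, $s=s(x)$. We claim that $d\in\cH(Y)$ and $\omega(E_d)=\nu$.

The point $P=(x,s/u^2)$ lies in $E_d(\Q)$. By \eqref{box} we have $\log Z\leq h(x)\leq\log((K+1)Z)$, so (a) gives
\[
0<\tfrac12\log Z-c\leq\hat h_{E_d}(P)\leq\tfrac12\log((K+1)Z)+c=\log Y.
\]
Thus $P$ has infinite order and $d\in\cH(Y)$.

Next, \eqref{Q} shows that $d$ has sign $\sigma$ and that $ds^2\equiv1\pmod M$. It follows that $d\equiv1\pmod8$, and that $d$ is a non-zero square modulo each odd prime factor of $N$. Hence $\chi_d(-1)=\sigma$ and $\chi_d(N)=1$, and (b) gives $\omega(E_d)=\sigma\,\omega(E)=\nu$. This proves the claim.

Lemma \ref{distinct} now yields
\[
\#\{d\in\cH(Y) : \omega(E_d)=\nu\}\gg Z^2\gg Y^4,
\]
and \eqref{signs} follows by Lemma \ref{upper}.

Finally, by (c), every $d\in\cH(Y)$ has $\rank_{\an}E_d(\Q)\geq1$. When $\omega(E_d)=1$ this rank is even, and so at least $2$. Therefore
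\[
\AR_{\an}(Y)\geq1+\frac{\#\{d\in\cH(Y) : \omega(E_d)=1\}}{\#\cH(Y)},
\]
and Theorem \ref{T1} follows from \eqref{signs}. The algebraic rank is at least $1$ on $\cH(Y)$ by definition, and under the Parity Conjecture it too is even when $\omega(E_d)=1$. The same inequality then holds for $\AR(Y)$, which proves Theorem \ref{T2}. \qed

\end{document}
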